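\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact von K\'arm\'an Vortex Streets in a Gross-Pitaevskii Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional Gross-Pitaevskii equation has von K\'arm\'an vortex streets that are infinitely long, translate rigidly for all time, and emit no sound. For cluster charge $\kappa=1$, $2$, and $3$, they exist for every ratio of row spacing to period once the period is large compared with the healing length. For $\kappa=2$, the charge favored in experiment, we show that at all spacing ratios except possibly one, each cluster consists of exactly two like-sign vortices. The strain of the street holds the pair in a fixed orientation, and we derive the scaling law for its size. We also prove that singly charged streets exist at every speed, including all supersonic speeds. The results concern existence and structure; stability is not addressed.
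\end{abstract}

\maketitle

The theory of vortex wakes rests on an exact solution. In an ideal incompressible fluid, two staggered rows of point vortices with circulations $\pm\Gamma$, period $\ell$, and row spacing $b$ move rigidly at the speed $(\Gamma/2\ell)\tanh(\pi b/\ell)$~\cite{karman}. The pattern survives when the points are replaced by vortex patches~\cite{saffman,garcia,jeong} or by hollow cores~\cite{walsh}. A classical street is therefore a state of the fluid itself, which needs no obstacle to sustain it.

In a dilute Bose superfluid, circulation is quantized and vortex motion is coupled to sound. Moreover, the regular streets found behind obstacles are built from clusters of two like-sign vortices. An isolated pair of this kind rotates, radiates phonons, and spirals apart~\cite{ovchinnikov}. Is a quantum vortex street then necessarily a transient, or can the superfluid sustain one exactly?

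Streets of cluster charge $\kappa=2$ were found in simulations of the Gross-Pitaevskii (GP) equation~\cite{sasaki,stagg,reeves} and observed by Kwon \textit{et al.}~\cite{kwon} in a sodium condensate. There, four clusters appeared in at most about 10\% of the runs, six clusters in less than 5\%, and a $\kappa=3$ street very rarely. Recent studies have examined the dynamic similarity of shedding~\cite{jkwon} and stationary wakes attached to the obstacle~\cite{geracitano}. On the rigorous side, the known GP traveling waves include finite arrays of singly quantized vortices~\cite{bethuel,liuwei,chiron}. They also include vortex chains that bifurcate from a dark soliton and are either at rest~\cite{aftalion} or move subsonically at right angles to the chain~\cite{parmeshwar}. To our knowledge, no staggered street moving along its own axis has been constructed for any charge.

In this Letter, we construct such streets as exact solutions for $\kappa=1$, $2$, and $3$, which includes both charges reported in Ref.~\cite{kwon}. We then resolve the interior of the $\kappa=2$ cluster and show that it is a nonrotating pair of like-sign vortices. A second construction gives singly charged streets at arbitrary Mach number. Complete proofs are in the Supplemental Material.

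We consider a uniform two-dimensional condensate of atoms with mass $m$ and chemical potential $\mu$. Lengths are measured in units of $\xi=\hbar/\sqrt{2m\mu}$ and times in units of $\hbar/\mu$. The GP equation is then $i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0$, and the speed of sound is $\sqrt2$. A state $\Psi=\psi(x-Ut,y)$ solves it when
\begin{equation}
S(\psi)\equiv\Delta\psi-iU\partial_x\psi+(1-|\psi|^2)\psi=0 .
\label{tw}
\end{equation}
We impose the reflection and glide symmetries of a staggered street,
\begin{equation}
\psi(-x,y)=\overline{\psi(x,y)},\qquad
\psi(x+\ell/2,-y)=(-1)^\kappa\psi(x,y).
\label{sym}
\end{equation}
By a \emph{steady wave} we mean a smooth solution of Eqs.~(\ref{tw}) and (\ref{sym}) that has finite energy per period and tends to $(\pm1)^\kappa$ as $y\to\pm\infty$. The fluid far from such a wave is at rest, so no sound is carried away. We call $(n\ell,b/2)$ the upper sites and $(n\ell+\ell/2,-b/2)$ the lower sites, where $n\in\mathbb Z$.

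\begin{theorem}[Cluster streets]
Fix $\kappa\in\{1,2,3\}$ and $\tau=\pi b/\ell>0$. For every sufficiently large $\ell$ there is a steady wave whose zeros all lie within $O(\ell^{-1/\kappa})$ of the sites. Its winding number is $+\kappa$ around each upper site and $-\kappa$ around each lower site, and its speed is
\begin{equation}
U=\frac{2\pi\kappa}{\ell}\tanh\tau+O(\ell^{-2}).
\label{speed}
\end{equation}
\end{theorem}

In physical units, Eq.~(\ref{speed}) is von K\'arm\'an's law with $\Gamma=2\pi\kappa\hbar/m$, up to a relative error $O(\xi/\ell)$. The proof is a Lyapunov-Schmidt reduction in the spirit of Refs.~\cite{dkm,liuwei,chiron}, from which we borrow the idea of treating the correction as a phase far from the cores. We place a radial vortex of charge $\pm\kappa$ at each site and solve for the correction. The symmetries leave a single solvability condition, the transverse force balance, and we satisfy it by adjusting $U$. The essential outside input is the nondegeneracy of the radial vortex, which del Pino \textit{et al.}~\cite{delpino} recently proved for $\kappa=2$ and $3$. Theorem~1 holds for any other charge with this property.

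The winding number alone does not determine what a cluster contains. A charge of two could be carried by one double zero, by two vortices, or by three vortices and an antivortex. The next result decides this.

\begin{theorem}[Like-sign pairs]
Let $\kappa=2$ and $\cosh^2\tau\ne3$. For sufficiently large $\ell$, each cluster of the wave constructed in Theorem~1 consists of exactly two singly quantized vortices of the same sign. Their separation is
\begin{equation}
d=\frac{d_0}{\ell}\,\bigl|1-3\sech^2\tau\bigr|^{1/2}\,[1+o(1)],
\label{size}
\end{equation}
where $d_0>0$ is a universal constant. The pair is parallel to the street on one side of $\cosh^2\tau=3$ and perpendicular to it on the other.
\end{theorem}

The factor $1-3\sech^2\tau$ measures the strain that the other clusters produce at a site. It vanishes at $b/\ell\approx0.365$, where classical patches also change their direction of elongation~\cite{saffman}. The locked pair lies outside the point-vortex model, in which two close like-sign vortices must rotate rapidly. Here $d\sim\xi^2/\ell$, so the two zeros share one density hole and are split by the static response of that hole to the strain. The main step in the proof is to show that this response does not vanish.

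The streets of Theorem~1 are slow. Fast streets arise in a different way, as traveling bending waves of the black soliton $\tanh(y/\sqrt2)$.

\begin{theorem}[Streets at every speed]
Let $\kappa=1$ and fix any $U>0$. For every sufficiently small $b>0$ there is a steady wave of speed $U$ whose zeros are exactly the sites. The zeros are simple, with winding number $+1$ in the upper row and $-1$ in the lower row. As $b\to0$, the period tends to $2\pi/k_*$, where
\begin{equation}
U^2+\tfrac25\le k_*^2\le U^2+\tfrac12 .
\label{window}
\end{equation}
\end{theorem}

As $U\to0$, the bending mode becomes the marginal mode of the snake instability~\cite{kuznetsov}, which generates the static chains of Refs.~\cite{brand,aftalion}. For $U>0$, von K\'arm\'an's law fails completely, since the speed stays finite while $b/\ell\to0$. For $U>\sqrt2$, the street is supersonic, although the GP equation has no supersonic traveling wave of finite total energy~\cite{gravejat}. Periodicity makes this possible. With $k=2\pi/\ell$, the $n$th harmonic of the street has frequency $nkU$, whereas a Bogoliubov phonon with that wave number along $x$ has frequency at least $nk\sqrt{n^2k^2+2}$. Since $k>U$, every Cherenkov channel is closed.

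Finally, we state the limits of the comparison with experiment. The theorems concern a uniform condensate without an obstacle. They do not show that shedding selects these solutions, and they do not predict the Strouhal number or the onset of turbulence. In particular, the pairs in the simulations of Ref.~\cite{sasaki} have separate cores and rotate, unlike those of Theorem~2. We make no claim of stability; multiply charged cores are energetically unstable~\cite{delpino} and have been seen to decay~\cite{shin}. The thresholds on $\ell$ and $b$ in the theorems are not explicit.

In conclusion, the GP equation admits permanent, radiation-free von K\'arm\'an streets, including streets of like-sign vortex pairs and streets that outrun sound. It remains open whether the two singly charged families belong to one branch, and how long a street survives when it is perturbed.

\newpage
\begin{center}
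\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\noindent\textbf{Known facts about the radial vortex.}
We use polar coordinates with $\theta$ measured counterclockwise from the $y$ axis. The radial vortex is $V=f(r)e^{i\kappa\theta}$, where
\[
f''+f'/r-\kappa^2f/r^2+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1 .
\]
The linearized operator about it is $L_VW=\Delta W+(1-2f^2)W-V^2\overline W$. We use three known results.

(F1) The profile satisfies $f'>0$ for $r>0$. It is analytic at $0$, with $f=ar^\kappa[1+O(r^2)]$ and $a>0$. At infinity, $1-f=O(r^{-2})$, $f'=O(r^{-3})$, and $f''=O(r^{-4})$~\cite{profile}.

(F2) Every bounded solution of $L_VW=0$ on $\mathbb R^2$ is a real linear combination of $iV$, $\partial_xV$, and $\partial_yV$. See Ref.~\cite{pacard} for $\kappa=1$ and Theorem~1.1 of Ref.~\cite{delpino} for $\kappa=2,3$.

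(F3) For $\kappa=2$ and $W=A(r)e^{4i\theta}+B(r)$ with $A,B$ real, the equation $L_VW=0$ reads
\begin{equation}
\begin{aligned}
A''+A'/r-16A/r^2+(1-2f^2)A&=f^2B,\\
B''+B'/r+(1-2f^2)B&=f^2A .
\end{aligned}
\label{ode}
\end{equation}
At infinity, this system has a basis of four solutions. Two have $A-B\sim r^{\pm2}$ and $A+B=O(r^{\pm2-2})$. The other two have $A+B\sim r^{-1/2}e^{\pm\sqrt2r}$, with $A-B$ smaller by a factor $O(r^{-2})$. These asymptotics may be differentiated (Sec.~2 of Ref.~\cite{delpino}; see also Ref.~\cite{beaulieu}).

\medskip
\noindent\textbf{The approximate street.}
Set $\eps=1/\ell$ and
\[
U=2\pi\kappa\eps\tanh\tau+\delta,\qquad |\delta|\le\eps^{3/2}.
\]
All constants below depend only on $\kappa$ and $\tau$, and $\ell$ is taken large. We work on the cylinder $(\mathbb R/\ell\mathbb Z)\times\mathbb R$ and write $\langle F,G\rangle=\re\int F\overline G$. A function is called symmetric if it obeys Eq.~(\ref{sym}). The map $S$ preserves this property.

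With $z=x+iy$, the two sites are $z_+=ib/2$ and $z_-=\ell/2-ib/2$. Let $r$ be the distance to the nearer one, and near $z_+$ write $z-z_+=ire^{i\theta}$. The point-vortex phase is
\[
e^{i\Theta}=\left(\frac{P}{|P|}\right)^{\kappa},\qquad
P=-i\,\frac{\sin[\pi\eps(z-ib/2)]}{\cos[\pi\eps(z+ib/2)]}.
\]
It is symmetric, because $P(-\bar z)=\overline{P(z)}$ and $P(\bar z+\ell/2)=-1/\overline{P(z)}$. It tends to $(\pm1)^\kappa$ as $y\to\pm\infty$, and $|\nabla\Theta|\le C\eps e^{-2\pi\eps|y|}$ for $r\ge\ell/10$. On the disk $r\le\ell/5$ about $z_+$ we have $\Theta=\kappa\theta+\vartheta$ with $\vartheta$ harmonic. Expanding $\log P$ gives
\begin{equation}
\vartheta=\pi\kappa\eps x\tanh\tau+\alpha\eps^2Q+O(\eps^3r^3),\qquad
Q=r^2\sin2\theta,\qquad
\alpha=\frac{\kappa\pi^2}{6}(1-3\sech^2\tau).
\label{strain}
\end{equation}

Let $\zeta$ be a smooth cutoff in $r/\ell$, equal to $1$ for $r\le\ell/10$ and to $0$ for $r\ge\ell/5$. Define
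\[
\rho=1-\zeta(1-f),\qquad \psi_0=\rho e^{i\Theta},\qquad E=S(\psi_0).
\]
We abbreviate $\bm p=2\nabla\Theta-U\bm e_x$ and $h=U\partial_x\Theta-|\nabla\Theta|^2$, and denote by $\bm p_0$ and $h_0$ the same expressions with $\vartheta$ in place of $\Theta$. By Eq.~(\ref{strain}),
\begin{equation}
\bm p_0=-\delta\bm e_x+2\alpha\eps^2\nabla Q+O(\eps^3r^2),\qquad
h_0=h_0(z_+)+O(\eps^3r)=O(\eps^2).
\label{p0}
\end{equation}
Substitution into $S$ gives two expressions for the error:
\begin{align}
e^{-i\Theta}E&=\Delta\rho+(h+1-\rho^2)\rho+i\bm p\cdot\nabla\rho
&&(r>0),\nonumber\\
e^{-i\vartheta}E&=i\bm p_0\cdot\nabla V+h_0V
&&(|z-z_+|\le\ell/10).\nonumber
\end{align}
Hence $|E|\le C[|\delta|/(1+r)+\eps^2]e^{-2\pi\eps|y|}$. Since $\nabla\theta\cdot\nabla\rho=0$, we also have $|\bm p\cdot\nabla\rho|\le C\eps r^{-3}$ for $r\ge1$. Therefore
\begin{equation}
\|E\|_2+\|r\im(e^{-i\Theta}E)\|_{L^2(r>1)}\le C\eps .
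\label{error}
\end{equation}

\medskip
\noindent\textbf{The equation for the correction.}
Let $\eta(r)$ be a smooth cutoff, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Given a symmetric $w$, set
\begin{equation}
\sigma=\eta\im(w/\psi_0),\qquad u=w-i\sigma\psi_0,\qquad
\psi=e^{i\sigma}(\psi_0+u).
\label{ansatz}
\end{equation}
Then $\psi$ is symmetric. If $L$ is the derivative of $S$ at $\psi_0$, direct expansion gives the exact identity
\[
e^{-i\sigma}S(\psi)=E+\cL w+N(w),\qquad \cL w=Lw-i\sigma E,
\]
where
\begin{equation}
N(w)=2i\nabla\sigma\cdot\nabla u+(i\Delta\sigma+U\partial_x\sigma)u
-2\re(\overline{\psi_0}u)u-(|\nabla\sigma|^2+|u|^2)(\psi_0+u).
\label{N}
\end{equation}
For $r\ge2$ we have $u=ge^{i\Theta}$ with $g$ real, and
\begin{equation}
e^{-i\Theta}\cL w=\Delta g+(h+1-3\rho^2)g-\rho\,\bm p\cdot\nabla\sigma
+i\left[\rho^{-1}\nabla\cdot(\rho^2\nabla\sigma)+\bm p\cdot\nabla g\right].
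\label{far}
\end{equation}

On symmetric functions we use the norms
\[
\|w\|_H^2=\|u\|_{H^1}^2+\|\nabla\sigma\|_2^2,\qquad
\|w\|_X=\|u\|_{H^2}+\|\nabla\sigma\|_{H^1},\qquad
\|F\|_Y=\|F\|_2+\sup_{\|w\|_H=1}\langle F,w\rangle .
\]
The function $\sigma$ is odd and periodic in $x$. It therefore vanishes on the lines $x=0$ and $x=\ell/2$, which pass through the sites. Applying the Hardy, Poincar\'e, and Ladyzhenskaya inequalities between these lines gives
\begin{equation}
\|\sigma/r\|_2+\eps\|\sigma\|_2+\eps^{1/2}\|\sigma\|_4\le C\|\nabla\sigma\|_2 .
\label{hardy}
\end{equation}
It follows that $\|\nabla w\|_2+\|w/(1+r)\|_2\le C\|w\|_H$. For fixed $\ell$, the norms $H$ and $X$ are equivalent to those of $H^1$ and $H^2$. Equations~(\ref{error}) and (\ref{hardy}) also give
\begin{equation}
\|E\|_Y\le C\eps,\qquad
\|F\|_Y\le C\eps^{-1/2}(\|F\|_1+\|F\|_2).
\label{dual}
\end{equation}

Let $Z$ be the symmetric function supported in $r\le2$ that equals $(1-\eta)e^{i\vartheta}\partial_yV$ near $z_+$.

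\begin{lemma}
For large $\ell$ and every symmetric $F\in L^2$, there are a unique symmetric $w\in H^2$ and a unique $c\in\mathbb R$ with
\[
\cL w=F+cZ,\qquad \langle w,Z\rangle=0 .
\]
They satisfy $\|w\|_X+|c|\le C\|F\|_Y$.
\end{lemma}

\noindent\textit{Proof. Step 1: coercivity away from the cores.}
Let $\chi=\eta(r/2)$. Use Eq.~(\ref{far}) and $\nabla\cdot\bm p=0$ on the support of $\chi$. On the support of $1-\chi$, the operator $\cL$ is $\Delta$ plus lower-order terms with bounded coefficients. Integration by parts gives
\begin{align*}
-\langle\cL w,w\rangle={}&\int\chi\Bigl[|\nabla g|^2+(3\rho^2-1-h)g^2+\rho^2|\nabla\sigma|^2
+2\rho g\,\bm p\cdot\nabla\sigma+g\sigma\,\bm p\cdot\nabla\rho\Bigr]\\
&+\int(1-\chi)|\nabla w|^2+O\bigl(\|w\|_{L^2(r<4)}\|w\|_H\bigr).
\end{align*}
For $r\ge r_0$, the quantities $1-\rho$, $h$, $\bm p$, and $r\bm p\cdot\nabla\rho$ are all $O(r_0^{-1}+\eps)$. For a large fixed $r_0$, the cross terms in that region can thus be absorbed, using Eq.~(\ref{hardy}) for the last one. Hence
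\begin{equation}
\|w\|_H^2\le-C\langle\cL w,w\rangle+C'\|w\|_{L^2(r<r_0)}^2 .
\label{garding}
\end{equation}

\noindent\textit{Step 2: the limiting problem.}
Define $\sigma$, $u$, and the norm $H$ on the plane by replacing $\psi_0$ with $V$. Put $Z_\infty=(1-\eta)\partial_yV$. Suppose that $W$ has the reflection symmetry in Eq.~(\ref{sym}), that $\|W\|_H<\infty$, and that
\[
L_VW=cZ_\infty,\qquad\langle W,Z_\infty\rangle=0 .
\]
We claim that $c=0$ and $W=0$.

Hardy's inequality again gives $\sigma/r\in L^2$. Pair the equation with $\partial_yV$, cut off at a large radius $R$. The commutator of $\Delta$ with the cutoff produces a term of $L^2$ norm $O(R^{-2})$, supported on an annulus where $W$ has $L^2$ norm $O(R)$. Letting $R\to\infty$ gives $c\langle Z_\infty,\partial_yV\rangle=0$, so $c=0$.

Next we show that $W$ is bounded. On the plane, $\bm p=2\kappa\nabla\theta=O(1/r)$. Equation~(\ref{far}) then shows that $\Delta g$ and $r\Delta\sigma$ belong to $L^2(r>2)$. The first fact implies that $g$ is bounded at infinity. The second bounds $\sigma$ through the scale-invariant interior estimate
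\[
|\sigma(z)|\le C\bigl(r^{-1}\|\sigma\|_{L^2(D)}+r\|\Delta\sigma\|_{L^2(D)}\bigr),
\]
where $D$ is the disk of radius $r/2$ about $z$. By (F2) and the reflection symmetry, $W$ is a real multiple of $\partial_yV$. Orthogonality to $Z_\infty$ gives $W=0$.

\noindent\textit{Step 3: the estimate.}
Suppose that $\|w\|_H+|c|\le C\|F\|_Y$ fails for arbitrarily large $\ell$. Then there is a sequence with $\ell\to\infty$, $\|w\|_H+|c|=1$, and $\|F\|_Y\to0$. After centering at $z_+$, a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a solution of the problem in Step~2. Thus $c\to0$ and $\|w\|_{L^2(r<r_0)}\to0$, the site $z_-$ being covered by symmetry. Since $\langle\cL w,w\rangle=\langle F,w\rangle\to0$, Eq.~(\ref{garding}) gives $\|w\|_H\to0$, a contradiction.

Equation~(\ref{far}) now bounds $\Delta(\chi g)$ and $\Delta(\chi\sigma)$ in $L^2$ by $C\|F\|_Y$. On a flat cylinder, the Hessian and the Laplacian have equal $L^2$ norms. Together with interior estimates near the sites, this gives the bound in $X$.

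\noindent\textit{Step 4: existence.}
For fixed $\ell$, Eq.~(\ref{garding}) shows that $-\cL$ is coercive up to a compact term on the subspace $\langle w,Z\rangle=0$. Step~3 gives uniqueness, so the Fredholm alternative gives existence. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem 1.}
Each term of Eq.~(\ref{N}) contains at least two factors controlled in $L^2$ by $\|w\|_X$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ hold uniformly in $\ell$. On the unit ball of $X$ we therefore have
\[
\|N(w_1)-N(w_2)\|_1+\|N(w_1)-N(w_2)\|_2
\le C(\|w_1\|_X+\|w_2\|_X)\|w_1-w_2\|_X .
\]
Apply Lemma~1 with $F=-E-N(w)$. By Eq.~(\ref{dual}), this defines a map of a ball $\|w\|_X\le C\eps$ into itself, with Lipschitz constant $O(\eps^{1/2})$. Its fixed point satisfies
\begin{equation}
E+\cL w+N(w)=cZ,\qquad \|w\|_X\le C\eps,\qquad \|N\|_1+\|N\|_2\le C\eps^2 .
\label{fixed}
\end{equation}
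Both $w$ and $c$ depend continuously on $\delta$. It remains to choose $\delta$ so that $c=0$.

On the disk $r\le\ell/10$ about $z_+$, put $W=e^{-i\vartheta}w$ and $\tilde u=e^{-i\vartheta}u$. Equation~(\ref{fixed}) becomes
\begin{equation}
L_VW+i\bm p_0\cdot\nabla V+h_0V+\mathcal R+e^{-i\vartheta}N=cZ_\infty,
\label{local}
\end{equation}
where $\mathcal R=i\bm p_0\cdot\nabla\tilde u+h_0\tilde u-(\bm p_0\cdot\nabla\sigma)V$. By Eq.~(\ref{p0}),
\begin{equation}
|\mathcal R|\le C\bigl[|\delta|+\eps^2(1+r)\bigr]\bigl(|u|+|\nabla u|+|\nabla\sigma|\bigr).
\label{R}
\end{equation}
Pair Eq.~(\ref{local}) with $\zeta_1\partial_yV$, where $\zeta_1(r)=\zeta(2r)$, and recall that $|\partial_yV|\le C/(1+r)$.
\begin{itemize}
\item The term $L_VW$ contributes $O(\eps\|w\|_H)=O(\eps^2)$, by the commutator estimate of Step~2.
\item The term $h_0V$ contributes $O(\eps^2)$, because $\re(V\overline{\partial_yV})=ff'\cos\theta$ is integrable.
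\item The term $\mathcal R$ contributes $O(\eps^2)$, by Eq.~(\ref{R}) and the Cauchy-Schwarz inequality.
\item The term $N$ contributes $O(\|N\|_1)=O(\eps^2)$.
\end{itemize}
For the remaining term we use
\[
\re\bigl[(i\bm p_0\cdot\nabla V)\overline{\partial_yV}\bigr]=(\bm p_0\cdot\bm e_x)J,
\qquad J=\kappa ff'/r .
\]
Since $\int J=\pi\kappa$ and $\int rJ<\infty$, Eq.~(\ref{p0}) gives
\[
c\int(1-\eta)|\partial_yV|^2=-\pi\kappa\delta+O(\eps^2).
\]
Thus $c$ has opposite signs at $\delta=\pm\eps^{3/2}$. It vanishes at some intermediate $\delta$, and there $\delta=O(\eps^2)$. This proves Eq.~(\ref{speed}).

For this $\delta$, the function $\psi$ of Eq.~(\ref{ansatz}) solves Eq.~(\ref{tw}) and is smooth by elliptic regularity. Since $u,\sigma\in H^2$, it has finite energy per period and the same limits as $\psi_0$. Finally, $\|u\|_\infty\le C\eps$. Hence $\psi$ can vanish only where $\rho\le C\eps$, that is, where $r\le C\eps^{1/\kappa}$, and it has the winding numbers of $\psi_0$ on the circles $r=1$. \hfill$\square$

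\medskip
\noindent\textbf{Response of a doubly charged core.}
From here until the end of the proof of Theorem~2, $\kappa=2$. The next lemma shows that the center of the core responds to a distant strain.

\begin{lemma}
The system (\ref{ode}) has a solution $G=Ae^{4i\theta}+B$ such that $G=(2\pi)^{-1}\ln r+O(1)$ near $r=0$, while at infinity
\[
A-B=\gamma r^{-2}[1+o(1)],\qquad A+B=O(r^{-4}),\qquad\gamma\ne0 .
\]
\end{lemma}

\noindent\textit{Proof.}
The origin is a regular singular point of Eq.~(\ref{ode}). There is a basis of solutions whose leading behaviors are $(A,B)\sim(r^4,0)$, $(0,1)$, $(0,\ln r)$, and $(r^{-4},0)$. Let $(A_1,B_1)$ be the first, so that $B_1\sim a^2r^{10}/100$. We show that $A_1$ and $B_1$ are positive and increasing for all $r>0$.

The profile equation integrates to
\[
2r^2f-r^3f'=\int_0^r s^3[1-f(s)^2]f(s)\,ds .
\]
Thus $rf'<2f$, so $f/r^2$ decreases. Because $1-f^2$ also decreases, the integral is at least $(1-f^2)fr^4/6$. Since $f'>0$, it follows that
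\begin{equation}
r^2(1-f^2)<12 .
\label{twelve}
\end{equation}

Let $(0,r_1)$ be the maximal interval on which $A_1$ and $B_1$ are both positive. With $\mathcal D=\partial_r^2+r^{-1}\partial_r-16r^{-2}+1-f^2$, we have on this interval
\[
\mathcal DA_1=f^2(A_1+B_1)>0,\qquad \mathcal D(r^2f)=4(rf'-2f)<0 .
\]
Therefore $r[r^2fA_1'-(r^2f)'A_1]$ increases from zero, and $A_1/(r^2f)$ is increasing. In particular, $A_1$ increases, and so does $\Phi/r^2$, where $\Phi=f^2A_1$.

The second equation of the system is $\Delta B_1=\Phi-(1-2f^2)B_1$. On the initial part of $(0,r_1)$ where $2f^2\le1$, it gives $\Delta B_1\le\Phi$. Integrating twice and using the monotonicity of $\Phi/r^2$ yields $B_1\le r^2\Phi/16$. Equation~(\ref{twelve}) then gives $\Delta B_1\ge\Phi/4$. Where $2f^2>1$, we have $\Delta B_1\ge\Phi$ directly. Hence $B_1$ increases throughout $(0,r_1)$, and $r_1=\infty$.

Adding the two equations gives $\Delta(A_1+B_1)\ge(3f^2-1)(A_1+B_1)$. The right side exceeds a positive constant for large $r$, so $A_1+B_1$ is unbounded. By (F3), this solution must contain the growing exponential.

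For any solution $(A,B)$, the Wronskian
\[
\omega(A,B)=r(A_1A'-A_1'A+B_1B'-B_1'B)
\]
is constant. Evaluating it at the origin shows that $\omega=0$ exactly when $(A,B)$ has no $r^{-4}$ singularity. Evaluating it at infinity shows that $\omega\ne0$ for the exponentially decaying solution. We can therefore add a multiple of that solution to the one with $A-B\sim r^{-2}$ so that $\omega=0$. The sum still has its $r^{-2}$ tail and is at worst logarithmic at the origin. The logarithm must be present. Otherwise the sum would be a bounded element of the kernel of $L_V$ with angular dependence different from those listed in (F2). Normalizing the logarithm proves the lemma. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem 2.}
We take the solution with $c=0$ and $\delta=O(\eps^2)$, and put the origin at $z_+$. By Eq.~(\ref{local}), $L_VW=O(\eps^2)$ in $L^2$ on each fixed disk. The functions $w/\eps$ are bounded in $X$, and every local limit of $W/\eps$ vanishes by Step~2 of Lemma~1. Interior estimates then give $W=o(\eps)$ in $H^2$ on each fixed disk. For $r<1$ we have $\sigma=0$, so $L_VW=O(\eps^2)$ in $L^4$ there. Consequently,
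\begin{equation}
\|W\|_{C^1(r\le1/2)}=o(\eps),\qquad
\|N\|_{L^2(r<R)}=o(\eps^2)\quad\text{for every fixed }R .
\label{small}
\end{equation}

Now pair Eq.~(\ref{local}) with $\zeta_1G$. Since
$G=e^{2i\theta}[(A+B)\cos2\theta+i(A-B)\sin2\theta]$, at infinity we have
\[
G=O(r^{-2}),\qquad \re(V\overline G)=O(r^{-4}),\qquad
\re(i\nabla V\,\overline G)=O(r^{-5}).
\]
\begin{itemize}
\item The term $L_VW$ gives $W(0)+O(\eps^3)$, with the error coming from the cutoff. The value $W(0)$ is real by symmetry.
\item The term $\mathcal R$ gives $O(\eps^3\sqrt{\ln\ell})$, by Eq.~(\ref{R}).
\item The term $N$ is bounded by $C\|N\|_{L^2(r<R)}+CR^{-2}\|N\|_1$. It is $o(\eps^2)$ by Eqs.~(\ref{fixed}) and (\ref{small}), since $R$ is arbitrary.
\item The constant parts of $\bm p_0$ and $h_0$ give zero on angular integration. The remainders in Eq.~(\ref{p0}) give $O(\eps^3)$.
\end{itemize}
Only the strain term $\alpha\eps^2\langle2i\nabla Q\cdot\nabla V,\zeta_1G\rangle$ is left, and its integral converges absolutely without the cutoff. Because $Q$ is harmonic, $2i\nabla Q\cdot\nabla V=L_V(iQV)$. The function $QV$ vanishes at the origin, so Green's identity leaves only the boundary term at infinity:
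\[
\langle L_V(iQV),G\rangle
=\lim_{r\to\infty}\int_0^{2\pi}\bigl[2r\cdot\gamma r^{-2}+r^2\cdot2\gamma r^{-3}\bigr]\sin^22\theta\;r\,d\theta=4\pi\gamma .
\]
Hence $W(0)=-4\pi\gamma\alpha\eps^2+o(\eps^2)$.

By Theorem~1, all zeros of the cluster lie in $r<1/2$. There, with $s=re^{i\theta}$, Eq.~(\ref{small}) gives
\[
e^{-i\vartheta}\psi=V+W=as^2[1+O(r^2)]-4\pi\gamma\alpha\eps^2+o(\eps^2)+o(\eps)\,r .
\]
Every zero therefore has $r=O(\eps)$. Moreover, $\eps^{-2}(V+W)(\eps s)$ converges in $C^1$ on bounded sets to the polynomial $as^2-4\pi\gamma\alpha$. For $\cosh^2\tau\ne3$ we have $\gamma\alpha\ne0$, so this polynomial has two simple zeros, each with positive Jacobian. The same then holds for $\psi$ when $\ell$ is large. Their distance is given by Eq.~(\ref{size}), with
\[
d_0=\left(\frac{16\pi^3|\gamma|}{3a}\right)^{1/2}.
\]
By reflection symmetry, the zeros lie on the line $x=0$ if $\gamma\alpha>0$ and are mirror images across it if $\gamma\alpha<0$. The glide symmetry gives the result for the lower row. \hfill$\square$

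\medskip
\noindent\textbf{Proof of Theorem 3.}
Fix $U>0$, and let $T=\tanh(y/\sqrt2)$ and $\varsigma=\sech(y/\sqrt2)$. Write $\psi=T+w$ and use $kx$ as a $2\pi$-periodic variable. Then $(k,w)\mapsto S(T+w)$ is a smooth map from $(0,\infty)\times H^3$ to $H^1$, with both spaces restricted to symmetric functions. It vanishes at $w=0$ for every $k$.

A symmetric $w$ is a sum over $n\ge0$ of terms $\phi_1(y)\cos nkx+i\phi_2(y)\sin nkx$. The real functions $\phi_{1,2}$ are even when $n$ is odd, and odd when $n$ is even. For $n\ge1$, the linearization of $-S$ acts on $(\phi_1,\phi_2)$ as $M(nk)$, where
\[
M(q)=\begin{pmatrix}L_++q^2&-Uq\\-Uq&L_-+q^2\end{pmatrix},\qquad
L_+=-\partial_y^2+3T^2-1,\qquad L_-=L_+-2T^2 .
\]
The ground states of $L_+$ and $L_-$ are $\varsigma^2$ and $\varsigma$, with isolated eigenvalues $0$ and $-1/2$. For $n=0$, the linearization is $L_+$ restricted to odd functions, which is invertible.

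Let $\lambda(q)$ be the bottom of the spectrum of $M(q)$. For $q>q'\ge U$,
\begin{equation}
M(q)-M(q')\ge(q-q')(q+q'-U)\ge q(q-q'),
\label{mono}
\end{equation}
so the continuous function $\lambda$ is strictly increasing on $[U,\infty)$. The quadratic form of $M(q)$ is at least
\[
\bigl(q\|\phi_1\|_2-U\|\phi_2\|_2\bigr)^2+\bigl(q^2-U^2-\tfrac12\bigr)\|\phi_2\|_2^2 .
\]
On the trial function $(U\varsigma^2/q,\varsigma^2)$ it equals $(q^2-U^2-\frac25)\int\varsigma^4$, because $\int T^2\varsigma^4=\frac15\int\varsigma^4$. Thus $\lambda$ has a unique zero $k_*$ in $[U,\infty)$, and this zero satisfies Eq.~(\ref{window}).

The essential spectrum of $M(k_*)$ is strictly positive. Indeed, the potential matrix at $|y|=\infty$ has positive diagonal entries and determinant $k_*^2(2+k_*^2-U^2)>0$. Zero is therefore an isolated eigenvalue. Since the off-diagonal entries are negative, replacing $(\phi_1,\phi_2)$ by $(|\phi_1|,|\phi_2|)$ does not increase the quadratic form. The strong maximum principle then shows that the ground state is simple and that both components are strictly positive. By simplicity, they are even. For $n\ge2$, Eq.~(\ref{mono}) gives $M(nk_*)\ge n(n-1)k_*^2$.

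By elliptic regularity, the linearization at $k_*$ is thus Fredholm of index zero. Its kernel is spanned by the ground state $\phi=(\phi_1,\phi_2)$ in the first harmonic, and its range is the orthogonal complement of $\phi$. The transversality condition holds because
\[
\langle M'(k_*)\phi,\phi\rangle\ge(2k_*-U)\|\phi\|_2^2>0 .
\]
These are the hypotheses of the Crandall-Rabinowitz theorem on bifurcation from a simple eigenvalue~\cite{crandall}. It yields a continuous curve of solutions, with $k\to k_*$ as $\beta\to0$ and
\[
\psi=T-\beta\,[\phi_1(y)\cos kx+i\phi_2(y)\sin kx]+o(\beta).
\]
The remainder is $o(\beta)$ in $H^3$, and hence in $C^1$.

Take $\beta>0$ small. Every zero of $\psi$ has $y=O(\beta)$. In that region $\partial_y\re\psi>0$, so $\re\psi$ vanishes on a single graph,
\[
y=\sqrt2\,\beta\phi_1(0)\cos kx+o(\beta).
\]
Along this graph, $\beta^{-1}\im\psi$ converges in $C^1$ to $-\phi_2(0)\sin kx$. It therefore has exactly two zeros per period, and the symmetries place them at $x=0$ and $x=\ell/2$. They have heights $\pm b/2$, where $b=2\sqrt2\,\beta\phi_1(0)+o(\beta)$. By continuity, $b$ takes every sufficiently small positive value. The Jacobians at the two zeros are $\pm\beta k\phi_2(0)/\sqrt2+o(\beta)$, so the winding numbers are $+1$ and $-1$. \hfill$\square$

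\end{document}
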